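\documentclass[preprint,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\operatorname{Im}}
\journal{}

\begin{document}
\begin{frontmatter}
\title{Boundedness for the Duffing equation with rough coefficients:\\ a counterexample and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yuan stated in 2017 that $\ddot x+x^{2n+1}+\sum_{j=0}^{2n}P_j(t)x^j=0$ has only bounded solutions if the periodic coefficients are integrable for $j\le n$ and of class $C^\gamma$, $\gamma>1-\frac1n$, for $j>n$. This statement is false, and we give an explicit counterexample for every $n\ge2$. We also give a short proof of the correct theorem, whose sharp exponents are due to Lai. The proof bounds the time-one map on a complex domain and estimates none of its derivatives.
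\end{abstract}
\end{frontmatter}

\section{Introduction}

The question whether a periodically forced Duffing equation has only bounded solutions dates from the 1960s. The first positive answer came in 1976, when Morris \cite{Morris} applied Moser's twist theorem \cite{Moser} to $\ddot x+2x^3=P(t)$.

In 1987, Dieckerhoff and Zehnder \cite{DZ} obtained boundedness for
\begin{equation}\label{duffing}
\ddot x+x^{2n+1}+\sum_{j=0}^{2n}P_j(t)x^j=0,\qquad n\ge1,
\end{equation}
with sufficiently smooth real coefficients on $\T=\R/\mathbb Z$. They asked whether the smoothness is needed.

During the 1990s the requirement came down to $C^{5+\varepsilon}$ (Laederich and Levi \cite{LL}) and then to $C^2$ (Wang and You \cite{WY}, Yuan \cite{Yuan98}). Liu \cite{Liu} showed that continuity is enough if only $P_0$ and $P_1$ occur.

In 1997 and 2000, Levi and You \cite{LY} and Wang \cite{Wang} found unbounded solutions, with a piecewise constant and a continuous coefficient respectively.

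In 2017, Yuan \cite[Theorem 1.1]{Yuan17} stated that every solution of \eqref{duffing} exists on $\R$ and is bounded, provided that
\begin{equation}\label{claim}
P_j\in L^1(\T)\quad(0\le j\le n),\qquad P_j\in C^\gamma(\T)\quad(n<j\le 2n),\qquad \gamma>1-\tfrac1n .
\end{equation}

In 2026, Lai \cite{Lai} determined the sharp Lebesgue and H\"older conditions in each degree. They are governed by the numbers
\[
s_j=\frac{j-1}{n}-\frac12,
\]
and Lai's examples are incompatible with Yuan's statement.

Thus \emph{the main theorem of \cite{Yuan17} is false as stated, and no proof of it can be given}. We verify this directly, and we give a short proof of the theorem that replaces it. Solutions are understood in the sense of Carath\'eodory.

\begin{theorem}\label{false}
Let $2\le j\le n$ and $1-\frac{j-1}{n}<a<1$. Let $p\in L^1(\T)$ be given by $p(t)=t^{-a}-1$ for $0<t\le1$. Then
\begin{equation}\label{example}
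\ddot x+x^{2n+1}-p(t)x^j=0
\end{equation}
satisfies \eqref{claim}, and it has a solution on $\R$ with $|x(t)|+|\dot x(t)|\to\infty$ as $t\to+\infty$.
\end{theorem}

\begin{theorem}\label{true}
Suppose that $P_0\in L^1(\T)$ and
\[
P_j\in L^{n/(n+1-j)}(\T)\quad\Big(1\le j<1+\frac n2\Big),\qquad
P_j\in H^{s_j}(\T)\quad\Big(1+\frac n2\le j\le 2n\Big).
\]
Then each solution of \eqref{duffing} is defined on $\R$, and $\sup_{t\in\R}(|x(t)|+|\dot x(t)|)<\infty$.
\end{theorem}

Here $H^s$ is the Sobolev space with norm $(\sum_l(1+|l|)^{2s}|\widehat P(l)|^2)^{1/2}$. It contains $C^\gamma$ for $\gamma>s$, and $H^1$ contains the Lipschitz functions. So Theorem \ref{true} includes every case of Lai's boundedness theorem \cite[Theorem 2]{Lai}, endpoints included. We do not claim the statement as new, since the Sobolev conditions fit the Fourier criterion of \cite[Theorem 5]{Lai}. By \cite[Theorem 3]{Lai}, the exponents cannot be lowered.

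\begin{rem}
Condition \eqref{claim} implies the hypothesis of Theorem \ref{true} in the degrees $j=0,1$ and $n<j\le 3n/2$. In every other degree it allows unbounded solutions. For $2\le j\le n$ this is Theorem \ref{false}. For $j>3n/2$, which covers $n=1$, it follows from \cite[Theorem 3]{Lai}. The global existence asserted in \cite{Yuan17} does hold under \eqref{claim}; see Remark \ref{global}.

The argument of \cite{Yuan17} breaks down in its Section 5, where a remainder of size $\varepsilon_0$ in the Hamiltonian is taken to give errors of size $\varepsilon_0$ in the time-one map. At amplitude $A$ the twist is of order $A^n$, so an error $\varepsilon_0$ in the action can move the angle by $A^n\varepsilon_0$.
\end{rem}

The plan of our proof of Theorem \ref{true} is that of \cite{Lai}. One smooths or truncates the coefficients, passes to the action-angle variables of the frozen equation, selects an action by a mean-square estimate, and subtracts the displacement along a reference orbit. Three changes make the proof shorter.
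\begin{enumerate}
\item[(i)] Lai bounds the displacement in $C^6$ over a band of reference orbits and then controls the flow in $C^4$ \cite[Propositions 2.2, 2.3 and Lemma 2.6]{Lai}. We follow complex solutions instead. One reference action and a bound in modulus then suffice, and no variational equation appears.
\item[(ii)] The nonresonance estimate \cite[Lemma 2.5]{Lai} is not needed. One integration by parts gives the smooth part of the force the same $L^2$ size as the rough part, and the two are estimated together.
\item[(iii)] A single decomposition covers all degrees and endpoints. After it the degrees play no role.
\end{enumerate}
The rescaling comes from \cite{Yuan17}. Frozen variables are the classical tool for adiabatic invariants \cite[\S52]{Arnold}, and the mean-square estimate is H\"ormander's argument for oscillatory integrals \cite{Hormander}, as in \cite[Lemma 2.4]{Lai}. Theorem \ref{false} uses nested intervals, as do \cite{LY} and \cite[Section 3]{Lai}. Beyond textbook facts, the only result we quote in the proofs is the twist theorem.

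\section{Action-Angle Variables}

Let $A$ be large, and put $\lambda=A^n$, $x=AX$, $\dot x=A^{n+1}Y$. Then \eqref{duffing} is the system with Hamiltonian $\lambda h(X,Y,q(t))$, where $q=(q_0,\dots,q_{2n})$ and
\begin{equation}\label{scaled}
h(X,Y,q)=\frac{Y^2}{2}+\frac{X^{2n+2}}{2n+2}+\sum_{j=0}^{2n}q_j\frac{X^{j+1}}{j+1},
\qquad q_j=A^{j-2n-1}P_j=\lambda^{s_j-3/2}P_j .
\end{equation}
Below, $c$ and $C$ are positive constants independent of $\lambda$. The symbol $o(1)$ refers to $\lambda\to\infty$ and is uniform in the other variables. Norms $\|\cdot\|_p$ are taken over $0\le t\le1$.

Freeze $q$ at a small constant vector $u$. The level curves of $h(\cdot,\cdot,0)$ are ovals around the origin, and those in a fixed compact annulus persist for $h(\cdot,\cdot,u)$. Let $J$ be the area inside such a curve. Let $\theta\in\T$ be the time of travel from the positive $Y$-axis, divided by the period. These are the usual action-angle variables \cite[\S50]{Arnold}. The map $(X,Y)=\Psi_u(\theta,J)$ is real analytic in $(\theta,J,u)$ near $\T\times[1,4]\times\{0\}$, and
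\[
dY\wedge dX=dJ\wedge d\theta,\qquad h(\Psi_u(\theta,J),u)=K(J,u),\qquad K(J,0)=cJ^{\frac{2n+2}{n+2}} .
\]
For fixed $u$, the form $Y\,dX-J\,d\theta$ is closed and has integral zero over each circle $J=\text{const}$. It is therefore the differential of a single-valued analytic function $S(\theta,J,u)$. If $u$ varies as well, then
\begin{equation}\label{exact}
Y\,dX=J\,d\theta+dS-W\cdot du,\qquad W:=\partial_uS-Y\,\partial_uX .
\end{equation}
Put $\omega=\partial_JK$, and let $V(\theta,J,u)$ be the vector with components $X^{j+1}/(j+1)$. Fix $\sigma>0$ so small that $K,V,W$ are holomorphic near the set
\[
|\im\theta|\le3\sigma,\qquad \operatorname{dist}(J,[1,4])\le\sigma,\qquad |u|\le\sigma,
\]
and that
\begin{equation}\label{twist}
\omega\ge c,\qquad \partial_J\omega\ge c\qquad\text{for real } J\in[1,4],\ |u|\le\sigma .
\end{equation}

\section{Approximation Lemma}

The hypotheses of Theorem \ref{true} enter only through the next lemma.

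\begin{lemma}\label{split}
There are real $1$-periodic vector functions $u,w,z$, depending on $\lambda$, such that $u$ is smooth, $q=u+\lambda^{-2}(w+z)$, and
\begin{equation}\label{small}
\|u\|_\infty+\|\dot u\|_\infty+\lambda^{-1/2}\big(\|\ddot u\|_2+\|w\|_2\big)+\|z\|_1=o(1).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $j\ge1+n/2$, so that $0\le s_j<3/2$. Let $Q$ be the part of the Fourier series of $P_j$ with frequencies $|l|\le\lambda$. Take
\[
u_j=\lambda^{s_j-3/2}Q,\qquad w_j=\lambda^{s_j+1/2}(P_j-Q),\qquad z_j=0.
\]
By the Cauchy--Schwarz inequality and Parseval's identity, the quantities
\[
\lambda^{s_j-3/2}\big(\|Q\|_\infty+\|\dot Q\|_\infty\big),\qquad
\lambda^{s_j-2}\|\ddot Q\|_2,\qquad \lambda^{s_j}\|P_j-Q\|_2
\]
are at most $C\|P_j\|_{H^{s_j}}$. They tend to zero when $P_j$ is a trigonometric polynomial. By density they tend to zero for every $P_j\in H^{s_j}$, and this is \eqref{small} for the $j$th component.

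Next let $1\le j<1+n/2$ and $\nu=n/(n+1-j)\in[1,2)$. Put $f=\lambda q_j=\lambda^{-1/\nu}P_j$, and take
\[
u_j=0,\qquad w_j=\lambda f\,\mathbf 1_{\{|f|\le1\}},\qquad z_j=\lambda f\,\mathbf 1_{\{|f|>1\}} .
\]
Then
\[
\lambda^{-1}w_j^2+|z_j|=\lambda\min(f^2,|f|)\le\min\big(\lambda^{1-2/\nu}P_j^2,\ |P_j|^\nu\big),
\]
and the integral of this tends to zero by dominated convergence.

Finally, take $u_0=w_0=0$ and $z_0=\lambda^{-1/n}P_0$.
\end{proof}

\section{The Symplectic Transformation}

With $u(t)$ from Lemma \ref{split}, substitute $(X,Y)=\Psi_{u(t)}(\theta,J)$. This change of variables has period $1$ in $t$. By \eqref{exact}, the new Hamiltonian is
\[
\lambda K(J,u)+\dot u\cdot W+\lambda^{-1}(w+z)\cdot V .
\]
Put
\[
F(t,\theta,J)=-\lambda\dot u\cdot\partial_\theta W-w\cdot\partial_\theta V,\qquad \mu(t)=|\dot u|+\lambda^{-1}|w| .
\]
Then $\|\mu\|_2=o(1)$ by \eqref{small}. On the complex domain of Section 2 we have
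\begin{equation}\label{system}
\dot\theta=\lambda\omega(J,u)+O(\mu+|z|/\lambda),\qquad
\lambda\dot J=F+O(|z|),\qquad |F|+|\partial_JF|\le C\lambda\mu .
\end{equation}

Because of the large twist, we must control $\lambda J$ and not only $J$. The force $F$ need not be small, but its integral along most unperturbed orbits is. For real $I\in[1,4]$ define
\[
\Phi(t,I)=\lambda\int_0^t\omega(I,u(\tau))\,d\tau,\qquad
G(t,\psi,I)=\int_0^tF(\tau,\Phi(\tau,I)+\psi,I)\,d\tau,
\]
and let $g(t,I)=\sup_{|\im\psi|\le2\sigma}|G(t,\psi,I)|$.

\begin{lemma}\label{select}
One can choose $I=I(\lambda)\in[2,3]$ so that $\|g(\cdot,I)\|_2+g(1,I)=o(1)$.
\end{lemma}

\begin{proof}
It suffices to show that
\begin{equation}\label{mean}
\int_2^3g(t,I)^2\,dI=o(1)\qquad\text{uniformly for }0\le t\le1,
\end{equation}
for then the mean of $\|g(\cdot,I)\|_2^2+g(1,I)^2$ over $I\in[2,3]$ tends to zero.

Let $U=(W-\int_\T W\,d\theta)/\omega$. Along the curve $\tau\mapsto(\Phi(\tau,I)+\psi,I,u(\tau))$ we have $\frac{d}{d\tau}U=\lambda\,\partial_\theta W+O(|\dot u|)$. Since $\|\dot u\|_\infty=o(1)$, integration by parts gives
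\[
G=\int_0^t(\ddot u\cdot U-w\cdot\partial_\theta V)\,d\tau+o(1).
\]
This integral is a finite sum of terms
\begin{equation}\label{term}
\int_0^tf(\tau)\,B(\Phi(\tau,I)+\psi,I,u(\tau))\,d\tau,\qquad \|f\|_2=o(\lambda^{1/2}),
\end{equation}
where $f$ is real and $B$ is a fixed analytic function with mean zero in $\theta$.

Expand $B=\sum_{k\ne0}B_k(I,u)e^{2\pi ik\theta}$. By analyticity, $B_k$ and its first two $I$-derivatives are $O(e^{-6\pi\sigma|k|})$. For $|\im\psi|\le2\sigma$, the modulus of \eqref{term} is at most
\[
\sum_{k\ne0}e^{4\pi\sigma|k|}|T_k(I)|,\qquad
T_k(I)=\int_0^tf(\tau)B_k(I,u(\tau))e^{2\pi ik\Phi(\tau,I)}\,d\tau .
\]
Fix $\chi\in C_c^\infty((1,4))$ with $\chi\ge0$ and $\chi=1$ on $[2,3]$. Then
\[
\int\chi|T_k|^2\,dI=\int_0^t\!\!\int_0^tf(\tau)f(\tau')\,\mathcal K(\tau,\tau')\,d\tau\,d\tau',
\]
where
\[
\mathcal K(\tau,\tau')=\int\chi(I)\,B_k(I,u(\tau))\,\overline{B_k(I,u(\tau'))}\;e^{2\pi ik\lambda(\tau-\tau')\Omega(I)}\,dI
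\]
and $\Omega(I)$ is the mean of $\omega(I,u(\cdot))$ between $\tau'$ and $\tau$. By \eqref{twist}, $\Omega'\ge c$. Also $|\Omega''|+|\Omega'''|\le C$. Two integrations by parts in $I$, together with the trivial bound, give
\[
|\mathcal K(\tau,\tau')|\le Ce^{-12\pi\sigma|k|}(1+\lambda|\tau-\tau'|)^{-2}.
\]
Using $2|f(\tau)f(\tau')|\le f(\tau)^2+f(\tau')^2$, we obtain
\[
\|T_k\|_{L^2[2,3]}\le Ce^{-6\pi\sigma|k|}\lambda^{-1/2}\|f\|_2 .
\]
Multiplying by $e^{4\pi\sigma|k|}$ and summing over $k$ proves \eqref{mean}.
\end{proof}

\section{Proof of Theorem \ref{true}}

We use the analytic form of Moser's twist theorem; see \cite{Moser} and \cite[\S\S32--34]{SM}.

\begin{theorem}[Moser]\label{moser}
Given $\alpha\in\R$ and $\eta>0$, there is $\varepsilon>0$ with the following property. Let $f_1,f_2$ be holomorphic on $\{|\im\theta|<\eta,\ |r|<\eta\}$, $1$-periodic in $\theta$, real for real arguments, and less than $\varepsilon$ in modulus. Suppose that every continuous closed curve $r=\varphi(\theta)$ in $\T\times(-\eta,\eta)$ meets its image under
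\[
(\theta,r)\mapsto\big(\theta+\alpha+r+f_1(\theta,r),\ r+f_2(\theta,r)\big).
\]
Then this map sends one such curve onto itself.
\end{theorem}

Fix $I$ as in Lemma \ref{select} and drop it from the notation for $\Phi$, $G$ and $g$. Pass to a sequence $\lambda\to\infty$ along which $I\to I_*$ and $\Phi(1)\to\alpha\pmod 1$. With $\kappa=\partial_J\omega(I_*,0)>0$, put
\[
\psi=\theta-\Phi(t),\qquad r=\kappa\lambda(J-I),\qquad \rho=r-\kappa G(t,\psi).
\]
At $t=0$ we have $\psi=\theta$ and $\rho=r$.

\medskip\noindent\emph{The time-one map.}
Take complex initial data with $|\im\theta_0|<\sigma/4$ and $|r_0|<\sigma/4$. Follow the solution for $0\le t\le1$ as long as
\begin{equation}\label{boot}
|\im\psi|\le\sigma,\qquad|\rho|\le\sigma .
\end{equation}
During this time $|r|\le C(1+g)$, and $|\partial_\psi G|\le g/\sigma$ by Cauchy's estimate. By \eqref{system} we also have $\|g\|_\infty\le C\lambda\|\mu\|_1=o(\lambda)$. Hence $J-I=o(1)$, and the solution stays in the domain where \eqref{system} holds. It follows that
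\[
\lambda\omega(J,u)-\lambda\omega(I,u)=(1+o(1))\,r,\qquad
F(t,\theta,J)=\partial_tG(t,\psi)+O(\mu|r|).
\]
So \eqref{system} gives
\begin{align*}
\dot\psi&=\rho+o(1)+O(g+\mu+|z|/\lambda),\\
\dot\rho&=-\kappa\,\partial_\psi G\;\dot\psi+O(\mu|r|+|z|)=O(g+g^2+\mu+\mu^2+|z|),
\end{align*}
where the last step uses $g\le\lambda$. Since $\|g\|_2+\|\mu\|_2+\|z\|_1=o(1)$, integration yields
\[
\rho(t)=r_0+o(1),\qquad\psi(t)=\theta_0+tr_0+o(1).
\]
For large $\lambda$ the inequalities \eqref{boot} therefore remain strict, and the solution exists on $[0,1]$. As $g(1)=o(1)$, the time-one map is
\begin{equation}\label{map}
\theta_1=\theta_0+\alpha+r_0+o(1)\pmod1,\qquad r_1=r_0+o(1).
\end{equation}
The vector field is holomorphic in $(\theta,J)$, with bounds integrable in $t$. The errors in \eqref{map} are thus holomorphic in $(\theta_0,r_0)$. They are also $1$-periodic in $\theta_0$ and real for real data.

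\medskip\noindent\emph{The intersection property.}
Along a smooth closed curve carried by the real flow,
\[
\frac{d}{dt}\oint Y\,dX=\lambda\oint(Y\,dY-\partial_Xh\,dX)=0 .
\]
By \eqref{exact}, a smooth curve $r=\varphi(\theta)$ and its image under \eqref{map} then have the same value of $\oint J\,d\theta$. Both are simple curves going once around the cylinder. If they were disjoint, the two values would differ by the area between them. So they meet, and by approximation the same holds for continuous $\varphi$.

\medskip\noindent\emph{Boundedness.}
For each large $\lambda$ in our sequence, Theorem \ref{moser} with $\eta=\sigma/4$ gives an invariant curve of \eqref{map}. The solutions starting on it exist for all time. At time $t$ they form a Jordan curve $\Gamma_t=\Gamma_{t+1}$ around the origin of the $(x,\dot x)$-plane. Since $J=I+o(1)$ on these solutions,
\begin{equation}\label{energy}
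cA^{2n+2}\le E:=\frac{\dot x^2}{2}+\frac{x^{2n+2}}{2n+2}\le CA^{2n+2}\qquad\text{on }\Gamma_t .
\end{equation}
Any given solution starts inside this moving curve if $A$ is large enough. By uniqueness it never meets the curve, so the winding number of $\Gamma_t$ about it is constant. The solution therefore stays inside $\Gamma_t$, where $E\le CA^{2n+2}$, and so it is global and bounded. \qed

\section{Proof of Theorem \ref{false}}

Let $x_0$ solve $x_0''+x_0^{2n+1}=0$ with $x_0(0)=0$ and $x_0'(0)=1$, and let $T_0$ be its period. The origin is an equilibrium of \eqref{example}, so every other solution can be written as
\[
x=R\,x_0(\vartheta),\qquad \dot x=R^{n+1}x_0'(\vartheta),\qquad R>0,\quad\vartheta\in\R .
\]
The energy in \eqref{energy} is $E=R^{2n+2}/2$, and
\begin{equation}\label{polar}
\dot R=\frac{p(t)}{n+1}R^{j-n}x_0^j(\vartheta)x_0'(\vartheta),\qquad
\dot\vartheta=R^n-\frac{p(t)}{n+1}R^{j-n-1}x_0^{j+1}(\vartheta).
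\end{equation}
Since $j\le n$, we have $|\dot R|\le Cp$ for $R\ge1$. Thus all solutions are global, and $R$ changes by $O(1)$ during a period. Write $R_m,\vartheta_m$ for the values at $t=m$.

\medskip\noindent\emph{One period.}
Let $R_0\to\infty$. We have $\dot E=p\,x^j\dot x$ and $p(1)=0$, so integration by parts gives
\begin{equation}\label{work}
E(1)-E(t)=\frac{a}{j+1}\int_t^1\tau^{-a-1}\big(x^{j+1}(\tau)-x^{j+1}(t)\big)\,d\tau,\qquad0\le t\le1 .
\end{equation}
Note that $d(R^n)=\frac n{n+1}R^{-n-2}\,dE$. For $t>0$, \eqref{work} therefore gives $|R_1^n-R(t)^n|\le CR_0^{j-n-1}t^{-a}$. Integrating the second equation of \eqref{polar}, we find
\begin{equation}\label{turns}
\vartheta_1-\vartheta_0=R_1^n+o(1).
\end{equation}

Now take $t=0$ in \eqref{work}, fix $\vartheta_0$ modulo $T_0$, and substitute $\tau=\xi/R_0^n$. By \eqref{polar}, $x(\tau)/R_0\to x_0(\vartheta_0+\xi)$ for each $\xi$. Moreover $|x^{j+1}(\tau)-x^{j+1}(0)|\le CR_0^{j+1}\min(1,\xi)$. Dominated convergence gives
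\begin{equation}\label{kick}
R_1^n-R_0^n=cR_0^{\beta}\big(D(\vartheta_0)+o(1)\big),\qquad\beta=na+j-n-1>0,
\end{equation}
where
\[
D(\vartheta)=\int_0^\infty\xi^{-a-1}\big(x_0^{j+1}(\vartheta+\xi)-x_0^{j+1}(\vartheta)\big)\,d\xi .
\]
Let $\vartheta_-$ be a maximum point of $x_0^{j+1}$, and let $\vartheta_+\in(\vartheta_-,\vartheta_-+T_0)$ be a minimum point. Then $D(\vartheta_-)<0<D(\vartheta_+)$.

By \eqref{turns}, \eqref{kick} and periodicity, there is $R_*$ with the following two properties. If $R_{m-1}\ge R_*$, then
\begin{equation}\label{speed}
|\vartheta_m-\vartheta_{m-1}-R_m^n|\le1 .
\end{equation}
If also $R_m\ge R_*$, then
\begin{equation}\label{second}
\vartheta_{m+1}-2\vartheta_m+\vartheta_{m-1}\ 
\begin{cases}<0&\text{when }\vartheta_m\equiv\vartheta_-\pmod{T_0},\\
>2T_0&\text{when }\vartheta_m\equiv\vartheta_+\pmod{T_0}.\end{cases}
\end{equation}

\medskip\noindent\emph{Nested intervals.}
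Take a large integer $m_0$, and put $\Delta=[\vartheta_-,\vartheta_+]$ and $e_m=\vartheta_m-T_0(m+m_0)^2$. Fix the initial angle by $e_0=\vartheta_-$. Each $e_m$ is then a continuous function of $R_0\in[R_*,\infty)$. We construct compact intervals $L_1\supset L_2\supset\cdots$ such that
\[
e_m(L_m)=\Delta,\qquad\text{and}\qquad e_{m-1}\in\Delta,\quad R_{m-1}\ge R_*\quad\text{on }L_m .
\]
If $m_0$ is large, then $e_1<\vartheta_-$ at $R_0=R_*$. By \eqref{speed}, $e_1\to\infty$ as $R_0\to\infty$. So $L_1$ exists.

Suppose $L_m$ has been found. On it, \eqref{speed} gives
\begin{equation}\label{growth}
R_m^n\ge2T_0(m+m_0-1)-1\ge R_*^n,
\end{equation}
provided $2T_0m_0\ge R_*^n+1$. Hence \eqref{second} applies. The second difference of $e_m$ is that of $\vartheta_m$ minus $2T_0$. At a point of $L_m$ where $e_m=\vartheta_-$, we get
\[
e_{m+1}<2\vartheta_--e_{m-1}\le\vartheta_- .
\]
At a point where $e_m=\vartheta_+$, we get
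\[
e_{m+1}>2\vartheta_+-e_{m-1}\ge\vartheta_+ .
\]
Thus $e_{m+1}$ maps some compact subinterval $L_{m+1}\subset L_m$ onto $\Delta$.

For $R_0\in\bigcap_mL_m$, the bound \eqref{growth} holds for all $m\ge1$. Hence $R(t)\to\infty$ as $t\to+\infty$. \qed

\begin{rem}\label{global}
Condition \eqref{claim} does imply that all solutions exist on $\R$. For continuous coefficients this is contained in \cite[Corollary 1]{Lai0}, and in general it can be seen as follows. We may assume $\gamma\le1$. In \eqref{scaled}, let $u_j=0$ for $j\le n$, and let $u_j(t)$ be the mean of $q_j$ over $[t,t+1/\lambda]$ for $j>n$. Then
\[
\|u\|_\infty+\|\dot u\|_1+\lambda\|q-u\|_1=O(A^{n(1-\gamma)-1})=o(1).
\]
While $h(X,Y,0)\le2$, we have $\frac d{dt}h(X,Y,u(t))=O(|\dot u|+\lambda|q-u|)$. Given data at a time $t_0$, take $A$ so large that $h(X,Y,0)\le1$ at $t_0$ and the errors above are small. Then $h(X,Y,0)$ cannot reach $2$ on $[t_0-1,t_0+1]$. So every solution extends by one unit of time in both directions from each of its points.
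\end{rem}

\end{document}
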